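\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\itimes}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Chern isomorphism\\
for the Schwartz algebra of $p$-adic $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

On a compact manifold, the Chern character identifies complexified $K$-theory
with de Rham cohomology \cite{AH}. The case of a torus is especially simple.
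Both sides of
\begin{equation}\label{classical}
ch\otimes 1:\ K^*(\T^r)\otimes_\Z\C\ \simeq\ H^*_{dR}(\T^r;\C)
\end{equation}
are exterior algebras on $r$ generators, and $ch$ is the ring homomorphism
which takes the class of the coordinate $z_l$ to that of $dz_l/2\pi i z_l$.

For noncommutative algebras the target of the character is periodic cyclic
homology \cite{Connes,CQ}. Let $G=GL(n,F)$, where $F$ is a nonarchimedean
local field, and let $S(G)$ be its Schwartz algebra. Brodzki and Plymen
\cite{BP2} constructed a Chern character
\begin{equation}\label{main}
ch:\ K_*(C^*_r(G))\longrightarrow HP_*(S(G))
\end{equation}
and showed that its complexification is bijective. This fact enters the proof
of the Baum--Connes conjecture for $G$ in \cite{BHP}.

Their argument reduces to algebras of smooth functions on orbifolds. It then
uses Wassermann's computation of the cyclic homology of these algebras
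\cite{Wassermann}, Gorokhovsky's Chern character in Alexander--Spanier
cohomology \cite{Gorokhovsky}, and a continuity theorem for $HP_*$ which rests
on a uniform vanishing theorem for Hochschild homology \cite{BP1}. Solleveld
\cite{Sol1,Sol2} later gave a proof for all reductive $p$-adic groups. It
depends on smooth equivariant triangulations, linear extension operators for
smooth functions, excision in $HP_*$, and the compatibility of $ch$ with
boundary maps.

The proof in this paper, which is special to $GL(n)$, needs none of these
tools. We write down a homomorphism
\[
\bigoplus_\dd C^\infty(\T^{r(\dd)})\longrightarrow S(G),
\]
where $\dd$ runs over the components of the tempered dual, and show that it is
a smooth homotopy equivalence followed by the inclusion of a full corner. The
theorem then follows from (\ref{classical}) by naturality. The corner is cut
out by the new vectors of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS},
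whose theorem replaces the normalization of intertwining operators in
\cite{BP1}. The homotopy is the deformation
\[
p(z)\longmapsto\frac{p(tz)+t^kp(z/t)}{1+t^k}
\]
of monic polynomials of degree $k$ with roots on the unit circle. Like the
earlier proofs, ours starts from the Plancherel theorem.

Several of the ingredients have antecedents. Morita equivalence with
commutative algebras is due to Plymen \cite{Plymen} for $C^*_r(G)$, and its
smooth version is in \cite{BP1}. The use of compact open subgroups to study
tempered components is familiar from \cite{SZ}. Symmetric products of the
circle are known to be homotopy equivalent to the circle \cite{Morton}, and
this has been applied to $K_*(C^*_r(G))$, for instance in
\cite[Section~4]{MP}. Our point is that the equivalence can be made to act on
\emph{smooth} functions, so that it applies to $HP_*$ as well. The argument
which locates the roots is a classical one for self-inversive polynomials,
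compare \cite{LS}. Lemma~\ref{smooth} is a variant of Glaeser's theorem on
smooth symmetric functions \cite{Glaeser}, and we prove it directly.

\section{Symmetric functions and the Chern character}

All our Fr\'echet algebras are unital and $m$-convex, and are continuously
embedded as dense, inverse-closed subalgebras of $C^*$-algebras. Such an
embedding is an isomorphism on $K$-theory \cite[Appendix]{Bost}. Homomorphisms
are continuous but need not preserve units. A corner $eAe$ of $A$ is
\emph{full} if $AeA=A$. A \emph{smooth homotopy} is a homomorphism
$\phi:A'\to C^\infty([0,1],A)$, and we write $\phi_t$ for its value at $t$.

By a \emph{tower} we mean an inductive limit $A=\bigcup_{j\ge1}A_j$ of
Fr\'echet algebras, each of which is a corner of the next. We put
$K_*(A)=\varinjlim K_*(A_j)$. As in \cite{BP1}, the mixed complex
$(\Omega A,b,B)$ is formed with the completed inductive tensor product:
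$\Omega^0A=A$, and $\Omega^mA=\tilde A\itimes A^{\itimes m}$ for $m>0$, where
$\tilde A$ is the unitization. Then
\[
HH_*(A)=H_*(\Omega A,b),\qquad
HP_*(A)=H_*\Big(\prod_m\Omega^mA,\ B-b\Big).
\]
Since $A_j$ is complemented in $A_{j+1}$, the space $A$ is a direct sum of
Fr\'echet spaces. The product $\itimes$ commutes with direct sums and agrees
with the projective one on Fr\'echet spaces \cite[I, \S3.1]{Grothendieck}.
Hence
\begin{equation}\label{limit}
\Omega^mA=\varinjlim\Omega^mA_j,\qquad HH_*(A)=\varinjlim HH_*(A_j).
\end{equation}

For an idempotent matrix $e$ over $A_j$ and an invertible matrix $g$ over
$\tilde A_j$, the Cuntz--Quillen character \cite{CQ} is given by the cycles
\begin{align*}
ch(e)&=\Tr e+\sum_{m\ge1}\frac{(2m)!}{m!}\Tr\big((e-\tfrac12)(de)^{2m}\big),\\
ch(g)&=\sum_{m\ge0}m!\,\Tr\big(g^{-1}dg\,(dg^{-1}dg)^m\big).
\end{align*}
Reading these cycles in $\Omega A$ defines $ch:K_*(A)\to HP_*(A)$. This map is
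natural for homomorphisms of towers.

The first lemma checks that three standard facts about Fr\'echet algebras
remain true for towers.

\begin{lemma}\label{towers}
Let $A'$ and $A$ be towers.
\begin{enumerate}
\item[\rm(a)] A homomorphism $A'\to A$ which identifies each $A'_j$ with a full
corner of $A_j$ induces isomorphisms on $K_*$ and $HP_*$.
\item[\rm(b)] If $\phi_t:A'\to A$ restricts to a smooth homotopy from $A'_j$ to
$A_j$ for each $j$, then $\phi_0$ and $\phi_1$ agree on $K_*$ and $HP_*$.
\item[\rm(c)] If $A$ is a countable direct sum of algebras $C^\infty(\T^r)$ with
$r$ bounded, then $ch\otimes1:K_*(A)\otimes_\Z\C\to HP_*(A)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that a map of mixed complexes which is an isomorphism on $HH_*$ is an
isomorphism on $HP_*$ \cite[\S5.1]{Loday}. Indeed, its cone is $b$-acyclic, so
for a periodic cycle $c$ in the cone one can solve $(B-b)u=c$ degree by degree.

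(a) Each map $A'_j\to A_j$ is an isomorphism on $K_*$ and $HH_*$ by Morita
invariance. (The chain homotopies in \cite[\S1.2]{Loday} are finite sums of
multiplications and insertions of fixed elements, so they are continuous.)
Now use (\ref{limit}).

(b) For $K_*$ this is homotopy invariance. The Cartan formula
\cite[\S4.1]{Loday} writes the action of the derivation $d/dt$ on
$\Omega C^\infty([0,1],A_j)$ as a graded commutator $[B-b,I]$, where $I$ is a
sum of two natural operators, of degrees $1$ and $-1$. So
$h=\int_0^1\mathrm{ev}_t\circ I\circ\phi\,dt$ satisfies
$\phi_1-\phi_0=[B-b,h]$ on $\Omega A'_j$. These operators are compatible as $j$
varies. By (\ref{limit}) they define maps
$\Omega^mA'\to\Omega^{m-1}A\oplus\Omega^{m+1}A$, and hence a chain homotopy on
the product over $m$.

(c) Write $A=C_c^\infty(Y)$, where $Y$ is a disjoint union of tori. The formula
\[
\mu(f_0\,df_1\cdots df_m)=\tfrac1{m!}\,f_0\,df_1\wedge\dots\wedge df_m
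\]
maps $(\Omega A,b,B)$ to the mixed complex of compactly supported forms on $Y$,
with differentials $0$ and $d$. It is an isomorphism on $HH_*$ by Connes'
theorem for tori \cite[II, Lemma~45 and Theorem~46]{Connes} and (\ref{limit}).
The forms occupy finitely many degrees, so $\mu$ identifies $HP_*(A)$ with the
direct sum of the groups $H^*_{dR}(\T^r;\C)$. Finally,
\[
\mu\,ch(e)=\sum_m\frac{\Tr\big(e(de)^{2m}\big)}{m!},\qquad
\mu\,ch(g)=\sum_m\frac{(-1)^m\,m!}{(2m+1)!}\Tr\big((g^{-1}dg)^{2m+1}\big).
\]
Up to a nonzero constant in each degree these are the Chern--Weil forms, so
(\ref{classical}) applies.
\end{proof}

We now turn to symmetric functions. Fix positive integers $k_1,\dots,k_r$ with
sum $N$, and let
\[
X=\T^{k_1}\times\dots\times\T^{k_r},\qquad W=S_{k_1}\times\dots\times S_{k_r}.
\]
We identify the orbit of $x=(x_{il})\in X$ with the tuple $p=(p_1,\dots,p_r)$
of polynomials $p_i(z)=\prod_l(z-x_{il})$. Thus $X/W$ is the set of tuples of
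monic polynomials of degrees $k_1,\dots,k_r$ with all their roots on $\T$, and
$f(p)$ makes sense for $f\in C^\infty(X)^W$. Roots do not depend smoothly on
coefficients, but the following is enough for us.

\begin{lemma}\label{smooth}
Let $p:\R^d\to X/W$ be a family whose coefficients are real analytic and
$2\pi$-periodic in each variable. Then $f\mapsto f\circ p$ is a continuous
homomorphism from $C^\infty(X)^W$ to $C^\infty(\R^d/2\pi\Z^d)$.
\end{lemma}

\begin{proof}
For $\lambda\in\Z^N$, let $m_\lambda$ be the average over $W$ of the monomial
$x^\lambda$, and let $|\lambda|=\sum|\lambda_{il}|$. Put
$g_\lambda=m_\lambda\circ p$. Averaging the Fourier series of $f$ gives
\begin{equation}\label{fourier}
f\circ p=\sum_\lambda\hat f(\lambda)\,g_\lambda .
\end{equation}

The coefficients of the $p_i$ and the reciprocals of their constant terms
extend to bounded holomorphic functions on some tube $|\im y|<2\delta$ in
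$\C^d$. By the fundamental theorem on symmetric polynomials, $g_\lambda$ is a
polynomial in these functions, so it is holomorphic on the same tube. There the
roots of the $p_i$ and their reciprocals are bounded by a constant $\rho\ge1$.
Thus $|g_\lambda|\le\rho^{|\lambda|}$ on the tube, while $|g_\lambda|\le1$ on
$\R^d$. The three lines theorem, applied to
$\zeta\mapsto g_\lambda(u+\zeta v)$ with $u,v\in\R^d$ and $|v|=1$, gives
\[
|g_\lambda(y)|\le\rho^{|\lambda|\,|\im y|/\delta}\qquad(|\im y|\le\delta).
\]
In particular $|g_\lambda|\le\rho$ within distance $\delta/(1+|\lambda|)$ of
$\R^d$. By Cauchy's estimates,
$|\partial^\alpha g_\lambda|\le C_\alpha(1+|\lambda|)^{|\alpha|}$ on $\R^d$,
with $C_\alpha$ independent of $\lambda$. So (\ref{fourier}) converges
uniformly together with all its derivatives, and
\[
\sup|\partial^\alpha(f\circ p)|\le
C_\alpha\sum_\lambda(1+|\lambda|)^{|\alpha|}\,|\hat f(\lambda)| .
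\]
The right side is a continuous seminorm on $C^\infty(X)$.
\end{proof}

\begin{proposition}\label{retract}
The homomorphism
\[
\varepsilon:C^\infty(\T^r)\to C^\infty(X)^W,\qquad
(\varepsilon f)(p)=f\big(p_1(0),\dots,p_r(0)\big),
\]
is a smooth homotopy equivalence.
\end{proposition}

\begin{proof}
Let $q(z)=\prod_{l=1}^k(z-x_l)=\sum_m a_mz^m$, with all $x_l\in\T$. For
$0\le t\le1$ put
\[
R_tq(z)=\frac{\prod_l(tz-x_l)+\prod_l(z-tx_l)}{1+t^k}
=\sum_{m=0}^k\frac{t^m+t^{k-m}}{1+t^k}\,a_mz^m .
\]
This polynomial is monic, $R_1q=q$, and $R_0q=z^k+q(0)$. Its roots lie on $\T$.
Indeed,
\[
|z-tx_l|^2-|tz-x_l|^2=(1-t^2)(|z|^2-1),
\]
so for $t<1$ and $|z|\ne1$ the two products have different absolute values and
cannot cancel. Letting $R_t$ act on each $p_i$, we obtain maps
$R_t:X/W\to X/W$.

Apply Lemma~\ref{smooth} to the family
$(s,\theta)\mapsto R_{\sin^2s}(We^{i\theta})$ on $\R\times\R^N$, and restrict
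$s$ to $[0,\pi/2]$. The result is a smooth homotopy from
$f\mapsto f\circ R_0$ to the identity of $C^\infty(X)^W$. By the same lemma,
\[
(\eta f)(u_1,\dots,u_r)=f(z^{k_1}+u_1,\dots,z^{k_r}+u_r)
\]
defines a homomorphism $\eta:C^\infty(X)^W\to C^\infty(\T^r)$. We have
$\eta\varepsilon=\mathrm{id}$ and $\varepsilon\eta f=f\circ R_0$.
\end{proof}

\section{New vectors and the Schwartz algebra of $GL(n)$}

Let $\mathcal O$ be the ring of integers of $F$, with maximal ideal
$\mathfrak p$. For a compact open subgroup $K$ of $G$, let $S(G//K)$ be the
convolution algebra of rapidly decreasing $K$-bi-invariant functions. The
Schwartz algebra $S(G)$ is the inductive limit of these algebras.

Consider pairs $(M,\sigma)$, where $M$ is a Levi subgroup of $G$ and $\sigma$
is a unitary discrete series representation of $M$. Let $\dd$ be a class of
such pairs under conjugation and twisting by unitary unramified characters. It
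has a representative
\[
M=\prod_{i=1}^rGL(n_i,F)^{k_i},\qquad
\sigma=\bigotimes_{i=1}^r\sigma_i^{\otimes k_i},
\]
in which no two of the $\sigma_i$ are unramified twists of one another. Here
$r=r(\dd)\le n$. The unitary unramified characters of $M$ form the torus
$X=X_\dd$ of the previous section, with its action of $W=W_\dd$. The twists
which fix $\sigma_i$ form a finite subgroup of $\T$, of order $\nu_i$ say. The
pairs $(M,\sigma\otimes x)$ and $(M,\sigma\otimes x')$ are conjugate exactly
when $x$ and $x'$ lie in one orbit of
$\Gamma=\big(\prod_i(\Z/\nu_i)^{k_i}\big)\rtimes W$. Pulling back along the
covering $(x_{il})\mapsto(x_{il}^{\nu_i})$ gives
\begin{equation}\label{cover}
C^\infty(X)^W\simeq C^\infty(X)^\Gamma .
\end{equation}

Let $\pi_x$ be the tempered representation obtained from $\sigma\otimes x$ by
normalized parabolic induction. Its isomorphism class depends only on
$\Gamma x$. In the compact picture all the $\pi_x$ act on one pre-Hilbert space
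$V$, and the action of $GL(n,\mathcal O)$ does not depend on $x$. For an open
subgroup $K$ of $GL(n,\mathcal O)$, let $A_\dd(K)$ be the algebra of smooth
maps $a:X\to\End V^K$ such that
\[
a(\gamma x)\,T=T\,a(x)\quad\text{on }V^K
\]
for all $x\in X$, all $\gamma\in\Gamma$ and all isomorphisms
$T:\pi_x\to\pi_{\gamma x}$. Note that an element of $A_\dd(K)$ which is
invertible at every point is invertible in $A_\dd(K)$.

For $c\ge0$, let $L_c$ be the group of matrices in $GL(n,\mathcal O)$ whose
last row is congruent to $(0,\dots,0,1)$ modulo $\mathfrak p^c$. We use three
results from representation theory.

\begin{enumerate}
\item[(R1)] \emph{The Plancherel theorem} (\cite{Mischenko};
\cite[VII.2.5, VIII.1.1, VIII.1.2]{Waldspurger}). For each $K$ only finitely
many $A_\dd(K)$ are nonzero, and $f\mapsto(\pi_x(f))$ is an isomorphism of
topological $*$-algebras $S(G//K)\simeq\bigoplus_\dd A_\dd(K)$.
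\item[(R2)] Every $\pi_x$ is irreducible and generic (\cite{Jacquet};
\cite[\S9]{Zelevinsky}).
\item[(R3)] \emph{New vectors} (\cite[Th\'eor\`eme~5.1]{JPSS}, with the proof
completed in \cite{Jacquet2,Matringe}). An irreducible generic representation
of $G$ has nonzero $L_c$-fixed vectors for some $c$. For the least such $c$,
the space of these vectors is a line.
\end{enumerate}

The $\pi_x$ extend to $C^*_r(G)$ because they are tempered. So an element of
$S(G//K)$ which is invertible in the closure of $S(G//K)$ in $C^*_r(G)$ has a
pointwise invertible Fourier transform, and by (R1) it is invertible in
$S(G//K)$. Therefore $S(G)=\bigcup_jS(G//U_j)$ is a tower, where
$U_j=1+\mathfrak p^jM_n(\mathcal O)$. It is dense in $C^*_r(G)$, and continuity
of $C^*$-algebra $K$-theory gives
\[
K_*(C^*_r(G))=\varinjlim K_*(S(G//U_j))=K_*(S(G)).
\]
The construction of Section~2 now provides the character (\ref{main}).

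By (R2) and (R3) there is a least integer $c=c(\dd)$ with $V^{L_c}\ne0$, and
$V^{L_c}$ is a line. Averaging over $L_c$ gives the orthogonal projection
$e_\dd$ onto this line. It does not depend on $x$ and commutes with all
intertwining operators, so $e_\dd\in A_\dd(K)$ whenever $K\subset L_c$.

\begin{lemma}\label{corner}
For $K\subset L_{c(\dd)}$, the map $f\mapsto fe_\dd$ identifies
$C^\infty(X)^\Gamma$ with a full corner of $A_\dd(K)$.
\end{lemma}

\begin{proof}
Write $A=A_\dd(K)$ and $e=e_\dd$. Since $e$ has rank one, every element of
$eAe$ has the form $fe$ with $f\in C^\infty(X)$. Since $Te=eT\ne0$, the
condition $fe\in A$ says exactly that $f$ is $\Gamma$-invariant.

Let $v$ be a unit vector in the range of $e$, and fix $x\in X$. By (R2),
$\pi_x$ makes $V^K$ a simple $S(G//K)$-module. So there are $a_i\in A$ for which
the vectors $a_i(x)v$ form an orthonormal basis of $V^K$. The element
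$\sum a_iea_i^*$ is nonnegative everywhere and equals $1$ at $x$. As $X$ is
compact, a finite sum of such elements is positive definite everywhere. This
sum is an invertible element of $A$ which lies in $AeA$, so $AeA=A$.
\end{proof}

We can now prove the theorem of Brodzki and Plymen.

\begin{theorem}
For every nonarchimedean local field $F$ and every $n\ge1$, the Chern character
(\ref{main}) of $G=GL(n,F)$ induces an isomorphism
\[
K_*(C^*_r(G))\otimes_\Z\C\ \simeq\ HP_*(S(G)).
\]
\end{theorem}

\begin{proof}
If $c(\dd)\le j$ then $U_j\subset L_{c(\dd)}$, so $A_\dd(U_j)\ne0$. By (R1) the
following sums are therefore finite:
\[
D_j=\bigoplus_{c(\dd)\le j}C^\infty(\T^{r(\dd)}),\quad
E_j=\bigoplus_{c(\dd)\le j}C^\infty(X_\dd)^{W_\dd},\quad
A_j=\bigoplus_{c(\dd)\le j}A_\dd(U_j).
\]
They form towers $D$, $E$ and $A$. Again by (R1), we have
$A_j\subset S(G//U_j)\subset A_l$ for all sufficiently large $l$. Hence
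$A=S(G)$, with the same topology, $K$-theory and Chern character.

Proposition~\ref{retract}, applied to each summand, gives $\varepsilon:D\to E$.
Lemma~\ref{corner} and (\ref{cover}) give a homomorphism $\iota:E\to A$ which
identifies each $E_j$ with a full corner of $A_j$. By naturality the diagram
\[
\begin{array}{ccccc}
K_*(D)&\xrightarrow{\ \varepsilon\ }&K_*(E)&\xrightarrow{\ \iota\ }&K_*(C^*_r(G))\\[1mm]
\big\downarrow{\scriptstyle ch}&&\big\downarrow{\scriptstyle ch}&&
\big\downarrow{\scriptstyle ch}\\[1mm]
HP_*(D)&\xrightarrow{\ \varepsilon\ }&HP_*(E)&\xrightarrow{\ \iota\ }&HP_*(S(G))
\end{array}
\]
commutes. The arrows $\iota$ are isomorphisms by Lemma~\ref{towers}(a), and the
arrows $\varepsilon$ by Lemma~\ref{towers}(b). Since $r(\dd)\le n$,
Lemma~\ref{towers}(c) shows that the complexification of the left vertical
arrow is bijective. The same is then true of the right one.
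\end{proof}

\begin{remark}
The argument for a fixed $j$ gives
$HP_*(A_j)\simeq\bigoplus_{c(\dd)\le j}H^*_{dR}(\T^{r(\dd)};\C)$, compatibly
with $HP_*(S(G))\simeq\bigoplus_\dd H^*_{dR}(\T^{r(\dd)};\C)$. So the
continuity theorem $HP_*(S(G))=\varinjlim HP_*(S(G//K))$ of \cite{BP1} is a
consequence of the proof. Under this identification (\ref{main}) is the limit
of the Cuntz--Quillen characters of the algebras $S(G//K)$, which is the map
defined in \cite{BP2}.
\end{remark}

\end{document}
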